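\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Short Proofs for Secure Network Coding with Nonuniform or Restricted Wiretap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wiretap network must deliver a message while keeping it independent of the signals on every permissible set of links. Cui, Ho and Kliewer proved two results for networks in which link capacities differ or only some links are vulnerable: the cut-set bound can be unachievable, and the secrecy capacity is NP-hard to compute. This paper gives short, self-contained proofs of both. For their example, whose cut-set bound is $2$, adding three entropy inequalities shows that the capacity is at most $5/3$. This replaces both the case analysis that excluded rate $2$ and the computer calculation that gave $5/3$. For NP-hardness, we reduce from the clique problem using one explicit code, in which each symbol is split into two additive shares. No flow argument or network code existence theorem is needed.
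\end{abstract}

\begin{IEEEkeywords}
Secrecy capacity, network coding, cut-set bound, secret sharing, NP-hardness.
\end{IEEEkeywords}

\section{Introduction}

In secure network coding, a source combines its message with random keys so that a sink can decode it while a wiretapper learns nothing about it. The wiretapper selects one set of links from a given collection, and the code must work without knowledge of this selection. The best rate of such codes is the secrecy capacity.

The subject goes back to Shannon's perfect secrecy \cite{shannon} and to the wiretap channels of Wyner and Ozarow \cite{wyner,ozarow}. Cai and Yeung \cite{cai} introduced the network problem. They showed that the cut-set bound is the capacity when links have equal capacities, any $k$ of them can be tapped, and keys originate at the source. Cui, Ho and Kliewer \cite{cui} studied unequal capacities and restricted wiretap sets. They gave a network with cut-set bound $2$ in which rate $2$ is unachievable \cite[Theorem 2]{cui}. The proof is a case analysis of where keys enter the network, and the stronger bound $5/3$ was obtained with the program Xitip. They also proved that computing the capacity is NP-hard \cite[Theorem 3]{cui}. That proof combines Wood's reduction for network interdiction \cite{wood}, a key cancelation strategy built on generic linear network codes, and an augmenting path argument. Other work reduces multiple-unicast network coding to secure network coding \cite{chan,huang18}, and bounds the contribution of links that cross a cut backwards \cite{huang14}.

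In this paper we reprove both theorems of \cite{cui}, in both scenarios considered there. For the example, three wiretap sets give three inequalities whose right sides add up by the chain rule, and the bound $5/3$ follows. For NP-hardness, we let the wiretapper choose vertices of a graph, and arrange that a code symbol on an edge is revealed only if both ends of the edge are chosen. The wiretapper then does best by choosing a clique. Apart from the NP-hardness of the clique problem, we use only textbook facts about entropy, flows and polynomials.

\section{Network Model and Problem Formulation}

A network is a directed acyclic graph, possibly with parallel links, with a source $s$ and a sink $d$. In a code of blocklength $n$ and rate $R$, the source holds a uniform message $X$ with $H(X)\ge nR$, and a link of capacity $c$ carries one of at most $2^{nc}$ values. Every node may generate a private random key. The keys and $X$ are mutually independent. A node's outgoing signals are functions of its key and its incoming signals, and also of $X$ if the node is $s$.

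Let $\mathcal W$ be the collection of wiretap sets. A code is \emph{secure} if, for each $\mathcal A\in\mathcal W$, the signals on $\mathcal A$ are independent of $X$. The secrecy capacity $C$ is the supremum of the rates of sequences of secure codes whose error probability at $d$ tends to zero as $n\to\infty$. The code may not depend on $\mathcal A$, unless we say that the wiretap set is known.

As in \cite{cui}, we consider two scenarios.
\begin{enumerate}
\item In Scenario 1, all links have unit capacity, some are designated vulnerable, and $\mathcal W$ consists of all sets of $k$ vulnerable links.
\item In Scenario 2, capacities may differ, and $\mathcal W$ consists of all sets of $k$ links.
\end{enumerate}
An instance is specified by the network, the number $k$ and, in Scenario 1, the vulnerable links.

\section{Cut-Set Bound and a Threshold Code}

\subsection{Cut-Set Bound}

By the max-flow min-cut theorem, the cut-set bound of \cite{cui} for a network $\mathcal G$ equals
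\[
B=\min_{\mathcal A\in\mathcal W}\ \operatorname{maxflow}(\mathcal G-\mathcal A).
\]
If the wiretap set is known, routing around it achieves rate $B$. We do not use $B$ as an upper bound, because keys sent backwards across a cut can increase the secrecy rate \cite{huang14}. Both of our upper bounds are proved directly.

\subsection{Threshold Code}

The reduction in Section~\ref{sec:np} uses the following standard form of secret sharing \cite{shamir,mceliece,ozarow}. Let $\mathbb F=GF(2^n)$, so that a unit capacity link carries one symbol of $\mathbb F$ per block.

\begin{lemma}\label{lem:code}
Let $0\le t<\ell\le 2^n$. There is a randomized encoding of $\ell-t$ symbols into $\ell$ symbols such that the output determines the input and, for each fixed input, any $t$ output symbols are independent and uniform.
\end{lemma}

\begin{IEEEproof}
Form a polynomial of degree less than $\ell$ whose $t$ lowest coefficients are independent uniform keys and whose other coefficients are the input. Output its values at $\ell$ distinct points. Interpolation recovers the polynomial. For a fixed input, interpolation also shows that the map from the keys to any $t$ of the values is a bijection of $\mathbb F^t$.
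\end{IEEEproof}

\section{Unachievability of the Cut-Set Bound}

\subsection{Restricted Wiretap Set (Scenario 1)}

We take the example of \cite[Section IV-A]{cui}, with the connections recorded in the list of entropy constraints given there. All links have unit capacity. The source has one link to each of three nodes $a,b,c$, and the sink has one link from each of three nodes $a',b',c'$. Between them lie five \emph{middle links} with distinct endpoints. The tail of middle link $i$ has a link from each node of $P_i$, and its head has a link to each node of $Q_i$, where
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
P_i&\{a,c\}&\{a\}&\{a,b\}&\{b\}&\{c\}\\
Q_i&\{a',c'\}&\{a',b'\}&\{a'\}&\{b',c'\}&\{c'\}
\end{array}
\]
The middle links are the vulnerable ones, and $k=3$.

Any two distinct nonempty sets have distinct representatives. Applying this to $P_i,P_j$ and to $Q_i,Q_j$ gives two link-disjoint $s$--$d$ paths through any two middle links $i,j$. Since the middle links form a cut, $B=2$.

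To see why rate $2$ should fail, note that links $1,2,5$ reveal nothing about the message, so links $3,4$ must both be fully used to complete it. Link $4$ therefore has no room for a key generated at $b$, which links $1,2,5$ could not help to cancel, and its whole content must come from the source. The same holds for link $5$. The source must then send out these two signals and, independently of them, two units of message, over only three links. The proof makes this count exact.

\begin{theorem}\label{th:gap}
The secrecy capacity of this network is at most $5/3$. In particular, no coding scheme achieves the cut-set bound $2$.
\end{theorem}

\begin{IEEEproof}
Consider a secure code. Let $Z$ be the triple of signals leaving the source, and let $S=(S_1,\dots,S_5)$ be the signals on the middle links. Each $S_i$ is a function of $Z$, the key at the tail of link $i$, and the keys at the nodes of $P_i$. These keys are independent of one another and of $(X,Z)$. Hence $X\to Z\to S$ is a Markov chain, and
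\begin{equation}\label{eq:ci}
I(S_4;S_1,S_2,S_5\mid Z)=0,\qquad I(S_5;S_2,S_3,S_4\mid Z)=0,
\end{equation}
because $P_4$ is disjoint from $P_1\cup P_2\cup P_5$ and $P_5$ is disjoint from $P_2\cup P_3\cup P_4$.

For any set $A$ of at most three middle links, secrecy and the Markov chain give
\[
I(X;S)=I(X;S\mid S_A)\le I(Z;S\mid S_A).
\]
Taking $A=\{1,2,5\}$, $\{2,3,4\}$ and $\{4,5\}$ in turn, we obtain
\begin{align*}
I(X;S)&\overset{(a)}{\le} n+I(Z;S_4\mid S_1,S_2,S_5)\overset{(b)}{\le} n+I(Z;S_4),\\
I(X;S)&\overset{(a)}{\le} n+I(Z;S_5\mid S_2,S_3,S_4)\overset{(b)}{\le} n+I(Z;S_5\mid S_4),\\
I(X;S)&\le I(Z;S_1,S_2,S_3\mid S_4,S_5).
\end{align*}
Here $(a)$ is the chain rule with $H(S_3)\le n$ and $H(S_1)\le n$, respectively. Step $(b)$ holds because, by (\ref{eq:ci}),
\begin{align*}
I(Z;S_4\mid S_1,S_2,S_5)&=H(S_4\mid S_1,S_2,S_5)-H(S_4\mid Z),\\
I(Z;S_5\mid S_2,S_3,S_4)&=H(S_5\mid S_2,S_3,S_4)-H(S_5\mid Z,S_4),
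\end{align*}
and conditioning does not increase entropy. Adding the three inequalities and using the chain rule,
\[
3I(X;S)\le 2n+I(Z;S)\le 2n+H(Z)\le 5n.
\]
The sink's estimate depends on $X$ only through $S$. If the error probability is $\epsilon_n$, Fano's inequality gives $I(X;S)\ge(1-\epsilon_n)nR-1$. Letting $n\to\infty$ yields $R\le5/3$.
\end{IEEEproof}

\subsection{Unequal Link Capacities (Scenario 2)}

We pass to Scenario 2 by the conversion of \cite{cui}. Replace each link other than the middle links by $N$ parallel small links of capacity $1/N$, and allow any three links to be tapped. A secure code for the new network is also a secure code for the old one, so $C\le5/3$.

After any three links are deleted, two middle links remain. The flow of value $2$ through them loses at most $1/N$ for each deleted small link. Thus $B\ge2-3/N$, and $B>C$ for $N\ge10$.

In fact $N\ge4$ suffices. If two or more small links are deleted, then one of the triples $\{2,3,5\}$, $\{1,4,5\}$, $\{1,2,4\}$ of middle links remains. By the table, each triple lies on three disjoint paths of the old network. So $B\ge\min(2-1/N,\,3-3/N)\ge7/4$.

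\section{NP-hardness}\label{sec:np}

It is NP-hard to decide whether a simple graph $\mathcal H=(V,E)$ has a clique of a given size $r$ \cite{karp}. Put $m=|E|$. We may assume that $r\ge4$ and $m\ge\binom r2$, since the other instances are easy.

We begin with Scenario 2. The network $\mathcal G^{\mathcal H}$ has node set $\{s,d\}\cup V\cup E$ and the following links:
\begin{itemize}
\item a link $(s,v)$ of capacity $m$ for each vertex $v$;
\item unit capacity links $(u,e)$, $(v,e)$ and $(e,d)$ for each edge $e=\{u,v\}$.
\end{itemize}
Any $k=r$ links can be tapped. Networks built on the incidence graph are familiar from interdiction. Wood's network \cite{wood}, used in \cite{cui}, has the two inner layers in the opposite order. The order used here appears in the work of Chestnut and Zenklusen \cite{chestnut}, with different capacities and removable links.

\begin{lemma}\label{lem:yes}
If $\mathcal H$ has a clique of size $r$, then $C\le m-\binom r2$.
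\end{lemma}

\begin{IEEEproof}
Let $U$ be the clique and consider a secure code. Let $Z$ be the signals on the $r$ links $(s,v)$ with $v\in U$. Let $Y$ be the signals on the $m-\binom r2$ links $(e,d)$ with $e\not\subseteq U$, and let $K$ be the keys of all nodes other than $s$. Secrecy makes $X$ independent of $Z$, and $K$ is independent of $(X,Z)$ because $Z$ is sent by the source. For $e\subseteq U$, the signal on $(e,d)$ is a function of $(Z,K)$. So the sink's estimate is a function of $(Y,Z,K)$, and Fano's inequality gives
\[
H(X)=H(X\mid Z,K)\le H(Y)+H(X\mid Y,Z,K)\le n\Bigl(m-\binom r2\Bigr)+1+\epsilon_nH(X),
\]
where the error probability $\epsilon_n$ tends to zero.
\end{IEEEproof}

\begin{lemma}\label{lem:no}
If $\mathcal H$ has no clique of size $r$, then $C\ge m-\binom r2+1$.
\end{lemma}

\begin{IEEEproof}
Put $t=\binom r2-1$ and take $n$ large. Using Lemma~\ref{lem:code}, the source encodes a message $X\in\mathbb F^{m-t}$ into $m$ symbols $y_e$, $e\in E$. For each edge $e=\{u,v\}$ it writes
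\[
y_e=y_{e,u}+y_{e,v},
\]
where one of the two shares is a fresh uniform key. It sends the share $y_{e,v}$ along the path $s\to v\to e$. Node $e$ adds its two shares and sends $y_e$ to the sink, which decodes $X$ without error. (Canceling keys at intermediate nodes is the idea of Strategy 1 in \cite{cui}.)

Fix a set of $r$ tapped links. Call an edge $e=\{u,v\}$ \emph{exposed} if both $(s,u)$ and $(s,v)$ are tapped, or if a link at node $e$ is tapped. Suppose that $j$ of the tapped links leave the source. If $j=r$, at most $t$ edges are exposed, because there is no clique of size $r$. If $j<r$, then since $r\ge4$ the number of exposed edges is at most
\[
\binom j2+(r-j)<\binom j2+(r-j)\,\frac{r+j-1}{2}=\binom r2 .
\]
In both cases at most $t$ edges are exposed.

The wiretapper's observation is a function of both shares of each exposed edge and at most one share of each other edge. Fix the value of $X$. By Lemma~\ref{lem:code}, the symbols $y_e$ of the exposed edges are independent and uniform, and hence so are their shares. A single share of any other edge is uniform and independent of all the symbols $y_e$ and of the shares of the remaining edges. So the distribution of the observation does not depend on $X$, and rate $m-t$ is achieved securely.
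\end{IEEEproof}

For Scenario 1, replace each link $(s,v)$ by a bundle of $(r+1)m$ parallel unit capacity links. Declare exactly these links vulnerable, and put $k=r(r+1)m$. The wiretapper can tap $r$ whole bundles, so the proof of Lemma~\ref{lem:yes} is unchanged.

For Lemma~\ref{lem:no}, pad the shares bound for $v$ to $m$ symbols. Encode them across the bundle by Lemma~\ref{lem:code}, with length $(r+1)m$, threshold $rm$ and fresh keys. A bundle with at most $rm$ tapped links shows only uniform symbols, independent of all shares and of the other bundles. Since $k=(r+1)\cdot rm$, at most $r$ bundles have more than $rm$ tapped links. The wiretapper thus learns no more than from $r$ links leaving the source of $\mathcal G^{\mathcal H}$, and Lemma~\ref{lem:no} holds here too.

Both networks can be built in polynomial time, and in both $C\le m-\binom r2$ if and only if $\mathcal H$ has a clique of size $r$. This remains true when the wiretap set is known, since the proof of Lemma~\ref{lem:yes} uses only one wiretap set. We have arrived at the second result.

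\begin{theorem}\label{th:np}
Computing the secrecy capacity of a network with one source and one sink is NP-hard. This holds in each of Scenarios 1 and 2, whether the wiretap set is unknown or known.
\end{theorem}

\section{Conclusion}

We gave direct proofs of the two main theorems of Cui, Ho and Kliewer. The gap between the secrecy capacity and the cut-set bound in their example follows, with the constant $5/3$, from three wiretap sets and the chain rule. NP-hardness follows from sharing each code symbol between the two ends of an edge. Both upper bounds remain valid if the wiretapper may learn $o(n)$ bits about the message, since this changes each inequality by only $o(n)$. The codes in the reduction have zero error and use keys only at the source.

\end{document}
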